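\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sS}{\mathsf S}
\newcommand{\cC}{\mathscr C}
\newcommand{\cN}{\mathcal N}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\title[Sharp Conditions for the Income Fluctuation Problem]{Sharp Conditions for the Income Fluctuation Problem and the Tail of the Wealth Distribution}
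\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study optimal saving when discounting, returns and income are driven by a finite Markov chain and {\sc iid} innovations. Ma, Stachurski and Toda (2020) solve this problem under an impatience condition on discounted returns. We remove that condition and show that (a) for general concave utility, an optimal policy exists if and only if marginal utility passes an explicit integral test, in which case the policy is unique and time iteration converges to it. For constant relative risk aversion we also obtain (b) the exact threshold for stationarity of wealth and (c) the exact asymptotics of its upper tail. The tail is Pareto, with exponent given by a spectral radius equation, except on one boundary of the parameter space, where an explicit logarithmic factor appears.
\end{abstract}

\maketitle

\section{Introduction}

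Random returns and random discounting have become standard devices for giving heterogeneous agent models a heavy-tailed wealth distribution. The theory of the household in such models is due to \citet*{MST}, henceforth MST. Their main theorem states that a unique optimal policy exists, and can be computed by time iteration, when
\begin{equation}\label{eq:mst}
G_\beta:=\lim_{n\to\infty}\Big(\EE\prod_{t=1}^n\beta_t\Big)^{1/n}<1
\quad\text{and}\quad
G_{\beta R}:=\lim_{n\to\infty}\Big(\EE\prod_{t=1}^n\beta_tR_t\Big)^{1/n}<1 .
\end{equation}
Here $\beta_t$ is the discount factor and $R_t$ is the gross return. They go on to give sufficient conditions for stationarity and a lower bound on the tail of wealth. Three questions remain.

The first concerns the impatience condition $G_{\beta R}<1$. MST show that $G_\beta<1$ is essentially necessary, but make no such claim for impatience, which limits mean returns without reference to the curvature of utility. It fails, for instance, when $\beta=0.96$ and log returns are normal with mean $3\%$ and standard deviation $20\%$. Later extensions of the theorem retain it \citep{MT21,MT25,MSongT}. For which primitives does the problem have a solution, and does time iteration still find it?

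The second concerns stationarity. The condition in MST forces mean wealth to be finite and consumption to exceed a fixed share of wealth. Neither should be needed. Yet some restriction is, and overlooking it can invalidate an estimated model \citep{Toda26}. Where is the threshold?

The third concerns the tail. The bound in MST is one-sided, and its exponent can be far from the true one. Quantitative work instead replaces the policy by its linear asymptote and applies the formula of \citet{BT}. Is the result correct for the actual nonlinear policy?

In this paper we answer the first question for general utility and the other two for constant relative risk aversion (CRRA). Suppose that $G_\beta<1$. When $G_{\beta R}\le1$, we show that a solution exists under the usual Inada conditions. When $G_{\beta R}>1$, there is a unique $p\in(0,1)$ with $\lim_n(\EE\prod_{t=1}^n\beta_tR_t^p)^{1/n}=1$, and a solution exists \emph{if and only if}
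\begin{equation*}
\int_1^\infty u'(c)^{1/(1-p)}\dd c<\infty .
\end{equation*}
The same test decides whether lifetime value is finite and whether the Euler equation can be solved. If it is passed, time iteration converges to the optimal policy in the metric of MST, from every initial guess in a class whose defining growth rate is sharp. If it is failed, the iterates collapse to zero.

Turning to dynamics, let $A_t$ be the gross growth rate of wealth for a very rich household. We show that the sign of $\EE\log A_t$ decides stationarity, and we also resolve the case $\EE\log A_t=0$ when growth is risky. An unbounded stationary distribution with $\EE\log A_t<0$ satisfies, under moment and nonlattice conditions,
\[
\PP\{a_\infty>a\}\sim C a^{-\kappa}(\log a)^{-\nu},
\]
where $\kappa$ is the Beare--Toda exponent and $\nu$ is explicit. We have $\nu=0$ except on the boundary between positive and zero asymptotic marginal propensities to consume. There the rich consume a share of wealth of order $1/\log a$, and $\nu>0$. Along the way we show, for general utility, that the mixing assumption on income in MST can be dropped.

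Our optimality theory is related to several results that do without impatience in special cases. These include bounded utility \citep{CW} and CRRA utility with no income \citep{LS,MT21}. Weighted norm arguments give further sufficient conditions when utility is dominated by a suitable power \citep[e.g.,][]{MSTQ}. Such comparisons with powers do not locate the boundary (see Example~\ref{eg:log}). The closest precedent for our test is the integral condition on marginal utility used by \citet{KLSS} in the continuous-time Merton model, which has a complete market, geometric Brownian prices and no income. \citet{Mostovyi} gives abstract necessary and sufficient conditions in terms of primal and dual value functions. Our upper bound uses the same Fenchel inequality as that literature. The metric and the candidate class come from \citet{LiS} and MST.

Our results on wealth are related to \citet{BBZ}, who treat bounded {\sc iid} shocks, and to \citet{MT21}, who identify the asymptotic propensity to consume under \eqref{eq:mst}. \citet{BT} derive their formula for exactly multiplicative processes with resets. It is applied to savings problems by \citet{MT21}, \citet{GBT} and, in an {\sc iid} model with mortality, \citet{dVT}. \citet{Hu} takes a Pareto-type wealth tail as given and deduces restrictions on consumption.

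On the probabilistic side, exact tails are known for nearly linear {\sc iid} random maps \citep{Goldie,Mirek,ABB} and for linear maps with Markov coefficients \citep{Roit}. \citet{DKW} use harmonic functions to show that, for scalar chains, the exact tail depends on how fast the increments converge. We borrow that idea, as well as the Lyapunov functions of \citet{Lamperti} and their Markov-modulated versions \citep{LW}. To apply such methods one needs the rate at which optimal consumption approaches its asymptote, which Proposition~\ref{p:rich} supplies.

Section~\ref{s:opt} treats optimality, Section~\ref{s:dyn} treats the dynamics of wealth, Section~\ref{s:app} works through an application and Section~\ref{s:con} concludes. The appendices contain the proofs.

\section{The Household Problem and Optimality Results}\label{s:opt}

This section sets up the model, characterizes when it can be solved, and describes consumption at high wealth.

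\subsection{Problem Statement}

Let $\{Z_t\}$ be an irreducible Markov chain on a finite set $\sZ$, with transition matrix $P$ and stationary distribution $\pi$. The triple $(\beta_t,R_t,Y_t)$ is a measurable function of $(Z_{t-1},Z_t,\epsilon_t)$, where $\{\epsilon_t\}$ is {\sc iid} and independent of $\{Z_t\}$. We require $\beta_t,R_t\ge0$ and $Y_t>0$. This formulation, from \citet{MT21}, includes that of MST. Put $B_t:=\beta_1\cdots\beta_t$ and $\Pi_t:=R_1\cdots R_t$, with $B_0=\Pi_0=1$. From a state $(a,z)\in\sS:=(0,\infty)\times\sZ$, the household solves
\begin{equation}\label{eq:prob}
V(a,z):=\sup\,\EE_{a,z}\sum_{t\ge0}B_tu(c_t)
\quad\text{s.t.}\quad a_{t+1}=R_{t+1}(a_t-c_t)+Y_{t+1},\quad 0\le c_t\le a_t .
\end{equation}
The supremum is over adapted consumption plans. A plan is assigned the value $-\infty$ if $\EE\sum_tB_tu^-(c_t)=\infty$. On $(0,\infty)$, marginal utility $u'$ is continuous, positive and strictly decreasing, with $u'(0+)=\infty$.

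A \emph{policy} is a Borel function $c$ on $\sS$ with $0\le c(a,z)\le a$. It is \emph{optimal} if $V$ is finite and the plan $c_t=c(a_t,Z_t)$ attains $V$ from every state. Hats denote next period values, $\EE_z$ conditions on $Z_0=z$, and $\EE$ alone refers to $Z_0\sim\pi$ unless an initial state has been fixed.

\subsection{Key Conditions}

For a nonnegative function $X$ of $(Z_0,Z_1,\epsilon_1)$, define the matrix $L[X](z,\hat z):=\EE_z X\1\{\hat Z=\hat z\}$. Set $K(\theta):=L[\hat\beta\hat R^\theta]$, with $K(0):=L[\hat\beta]$, and let $r(\cdot)$ denote spectral radius. By Lemma~4.1 of MST, $G_\beta=r(K(0))$ and $G_{\beta R}=r(K(1))$.

\begin{assumption}\label{a:mom}
The variables $\hat\beta$, $\hat\beta\hat R$, $\hat\beta\hat Y$, $\hat\beta u'(\hat Y)$ and $\hat\beta\hat Ru'(\hat Y)$ are integrable.
\end{assumption}

\begin{assumption}\label{a:beta}
$G_\beta<1$.
\end{assumption}

\begin{assumption}\label{a:irr}
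If $G_{\beta R}\ge1$, then $K(1)$ is irreducible. If $G_{\beta R}=1$, then $u'(\infty)=0$.
\end{assumption}

These assumptions are in force throughout, and all three hold under the hypotheses of Theorem~2.2 in MST. Their Proposition~2.1 shows that Assumption~\ref{a:beta} is needed for finite values when utility is positive. Irreducibility is automatic when $\beta_tR_t>0$. Remark~\ref{r:inada} explains the role of the condition $u'(\infty)=0$.

Define the \emph{critical exponent}
\[
p:=\sup\{\theta\in[0,1]: r(K(\theta))<1\}.
\]
The map $\theta\mapsto r(K(\theta))$ is convex on $[0,1]$ and continuous on $(0,1]$. Hence $p=1$ if $G_{\beta R}\le1$. Otherwise $p$ is the unique root of $r(K(p))=1$ in $(0,1)$. The condition that replaces impatience is
\begin{equation}\label{eq:test}
G_{\beta R}\le1
\qquad\text{or}\qquad
\int_1^\infty u'(c)^{1/(1-p)}\dd c<\infty .
\end{equation}

To interpret it, let $\beta$ and $R$ be constant with $\beta R>1$, so that $\beta R^p=1$. Along an Euler path, $u'(c_t)$ is proportional to $R^{-(1-p)t}$, and such a path has finite present value exactly when the integral converges. We will see that risk alters this criterion only through $p$.

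\begin{example}\label{eg:log}
For $u'(c)=c^{-\gamma}$, condition \eqref{eq:test} holds if and only if $\gamma\ge1$ or $r(K(1-\gamma))<1$. If $p<1$ and $u'(c)=c^{p-1}[\log(e+c)]^{-b}$ with $b\ge0$, it holds if and only if $b>1-p$. Thus $u(c)=o(c^p)$ is not sufficient, and a bound by a lower power is not necessary.
\end{example}

\subsection{Existence and Computability}

For a positive policy $c$ and $s\ge0$, let
\[
\Psi_c(s,z):=\EE_z\,\hat\beta\hat R\,u'\big(c(\hat Rs+\hat Y,\hat Z)\big).
\]
The Euler equation is
\begin{equation}\label{eq:euler}
u'(c(a,z))=\max\{\Psi_c(a-c(a,z),z),\,u'(a)\}\qquad\text{for all }(a,z)\in\sS .
\end{equation}
As in MST, $\cC$ is the set of continuous positive policies that increase in $a$ and for which $u'(c(a,z))-u'(a)$ is bounded. It carries the metric $\rho(c,d):=\sup_\sS|u'\circ c-u'\circ d|$. The time iteration operator $T$ sends $c\in\cC$ to the policy whose value at $(a,z)$ is the $\xi\in(0,a]$ solving $u'(\xi)=\max\{\Psi_c(a-\xi,z),u'(a)\}$. Set $\cC_*:=\cC$ if $G_{\beta R}<1$, and otherwise
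\[
\cC_*:=\Big\{c\in\cC:\ \lim_{a\to\infty}a^{1-p}u'(c(a,z))=0\text{ for all }z\Big\}.
\]
Under \eqref{eq:test}, this class contains the usual initial guess $c^0(a,z):=a$.

\begin{theorem}[Existence, uniqueness and computability]\label{t:main}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] Condition \eqref{eq:test} holds.
\item[(b)] $V$ is finite at some state.
\item[(c)] An optimal policy exists.
\item[(d)] Some positive policy solves the Euler equation \eqref{eq:euler}.
\end{enumerate}
When they hold,
\begin{enumerate}
\item $T$ has exactly one fixed point $c^*$ in $\cC_*$,
\item $c^*$ is the only optimal policy and the largest solution of \eqref{eq:euler}, and
\item $\rho(T^nc,c^*)\to0$ for every $c\in\cC_*$.
\end{enumerate}
When they fail, $V\equiv+\infty$ and $T^nc\to0$ pointwise for every $c\in\cC$.
\end{theorem}

The case $G_{\beta R}<1$ recovers the existence, uniqueness and convergence claims in Theorem~2.2 of MST. The next result shows that the rate in the definition of $\cC_*$ cannot be relaxed.

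\begin{proposition}[Sharpness of the candidate class]\label{p:sharp}
Let \eqref{eq:test} hold with $G_{\beta R}\ge1$. If $c\in\cC$ and $\liminf_{a\to\infty}a^{1-p}u'(c(a,z))>0$ for all $z$, then $T^nc$ does not converge pointwise to $c^*$.
\end{proposition}

This applies to $c(a,z)=\min\{a,1\}$. Impatience is therefore exactly the condition under which time iteration finds the optimum from \emph{every} element of $\cC$.

\subsection{Consumption at High Wealth}

For the finer results we specialize utility.

\begin{assumption}\label{a:crra}
We have $u'(c)=c^{-\gamma}$ with $\gamma>0$, condition \eqref{eq:test} holds, and $\beta_t,R_t>0$. For some $\delta>0$, the variable $(1+\hat\beta\hat R^{1-\gamma})(\hat R^\delta+\hat R^{-\delta}+\hat Y^\delta)$ is integrable.
\end{assumption}

Let $H:=K(1-\gamma)$. If $r(H)<1$, let $\alpha\colon\sZ\to(0,1)$ be the unique solution of
\begin{equation}\label{eq:alpha}
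1/\alpha=1+(H\alpha^{-\gamma})^{1/\gamma},
\end{equation}
with powers taken entrywise. If $r(H)\ge1$, let $\alpha:=0$. These are the asymptotic propensities found by \citet{MT21} under impatience. Set $k:=0$ unless $r(H)=1$. In that case let $h^*$ and $h$ be positive left and right eigenvectors of $H$ with $h^*\cdot h=1$, and set
\begin{equation}\label{eq:k}
k(z):=-\frac{\mathrm d}{\mathrm d\theta}r(K(\theta))\Big|_{\theta=1-\gamma}\cdot
\frac{h(z)^{-1/\gamma}}{\sum_{z'}h^*(z')h(z')^{1-1/\gamma}}>0 .
\end{equation}

\begin{proposition}[Second order behavior of consumption]\label{p:rich}
Under Assumption~\ref{a:crra}, $c^*$ is concave in $a$ and, as $a\to\infty$,
\begin{equation}\label{eq:rich}
\frac{c^*(a,z)}{a}=\alpha(z)+\frac{k(z)}{\log a}+O\big((\log a)^{-3/2}\big).
\end{equation}
If $r(H)\ne1$, the remainder is $O(a^{-\eta})$ for some $\eta>0$.
\end{proposition}

\begin{remark}\label{r:inada}
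The last part of Assumption~\ref{a:irr} cannot be dropped. Take $\beta<1$ constant and $(R_t,Y_t)$ {\sc iid} lognormal, with risky returns and $\beta\EE R_t=1$. Let $v$ be CRRA with $\beta\EE R_t^{1-\gamma}>1$, and let $u(c)=v(c)+c/2$. Then $V$ is finite, but no plan attains it when $a$ is large.
\end{remark}

\section{Long-Run Behavior of Wealth}\label{s:dyn}

Assume \eqref{eq:test}, write $s(a,z):=a-c^*(a,z)$ for optimal saving, and let $Q$ be the transition kernel of $(a_t,Z_t)$ under $c^*$.

\subsection{Stationarity}

Under Assumption~\ref{a:crra}, define $A_t:=R_t(1-\alpha(Z_{t-1}))$ and
\[
\mu:=\EE\log A_t,\qquad
\sigma^2:=\lim_{n\to\infty}\frac1n\operatorname{Var}\sum_{t=1}^n\log A_t,\qquad
\bar k:=\sum_z\pi(z)k(z).
\]

\begin{theorem}[The stationarity threshold]\label{t:stat}
Let Assumption~\ref{a:crra} hold.
\begin{enumerate}
\item If $\mu<0$, then $Q$ has a unique stationary distribution $\psi_\infty$. From every state, time averages of a bounded continuous function converge almost surely to its $\psi_\infty$-mean. If $P$ is aperiodic, then $Q^t((a,z),\cdot)\to\psi_\infty$ weakly.
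\item If $\mu=0$ and $\sigma^2<2\bar k$, then $Q$ has a stationary distribution.
\item If $\mu>0$, or if $\mu=0$, $\sigma^2>0$ and $\sigma^2\ge2\bar k$, then $Q$ has no stationary distribution with unbounded support.
\end{enumerate}
\end{theorem}

\begin{remark}\label{r:supp}
If income is unbounded or $G_{\beta R}>1$, every stationary distribution has unbounded support. Apart from the riskless boundary case $\mu=\sigma^2=0$, one then exists \emph{if and only if} either $\mu<0$, or $\mu=0$ and $\sigma^2<2\bar k$. In general the reference to the support is unavoidable. If income is a constant $y$ and $\max_z\EE_z\hat\beta\hat R\le1$, then wealth $y$ is absorbing whatever the value of $\mu$.
\end{remark}

\subsection{Ergodicity}

Under impatience the convergence is much stronger, and utility need not be CRRA.

\begin{theorem}[Geometric ergodicity without a mixing assumption]\label{t:erg}
Let $G_{\beta R}<1$ and let $P$ be aperiodic. Suppose that $s(a,z)\le\bar s(z)a$ for all large $a$, and that, for some $\theta\in(0,1]$, we have $\EE(\hat R^\theta+\hat Y^\theta)<\infty$ and $r(L[(\bar s(Z_0)\hat R)^\theta])<1$. Then $Q$ has a unique stationary distribution $\psi_\infty$, and there are $C<\infty$ and $\lambda<1$ with
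\[
\|Q^t((a,z),\cdot)-\psi_\infty\|_{TV}\le C\lambda^t(1+a^\theta).
\]
From every state, the strong law of large numbers holds for each $\psi_\infty$-integrable $f$. The central limit theorem holds if $f^2/(1+a^\theta)$ is bounded and the asymptotic variance is positive.
\end{theorem}

Assumption~3.1 of MST corresponds to $\theta=1$ and constant $\bar s$. Of their Assumption~3.2, which restricts the lower end of the income distribution, only aperiodicity of $P$ is retained. Under Assumption~\ref{a:crra}, the conditions on saving and moments hold with $\bar s=1-\alpha$ and small $\theta$ whenever $\mu<0$.

\subsection{The Upper Tail}

Let $\lambda(\theta):=r(L[A_1^\theta])$. We call $\log A_t$ \emph{lattice} if $\log A_t+\varphi(Z_t)-\varphi(Z_{t-1})\in d\mathbb Z$ almost surely for some $d>0$ and $\varphi\colon\sZ\to\RR$. This is ruled out if $R_t$ has a density.

\begin{theorem}[Exact tail]\label{t:tail}
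Let Assumption~\ref{a:crra} hold with $\mu<0$. Suppose that $\EE(\hat R^{\bar\theta}+\hat Y^{\bar\theta})<\infty$ and $\lambda(\bar\theta)>1$ for some $\bar\theta>0$. Let $\kappa$ be the unique positive root of $\lambda(\kappa)=1$, let $v^*$ and $v$ be positive left and right eigenvectors of $L[A_1^\kappa]$ with $v^*\cdot v=1$, and set
\[
\nu:=\frac{\kappa}{\lambda'(\kappa)}\sum_zv^*(z)v(z)k(z).
\]
If $(a_\infty,Z_\infty)\sim\psi_\infty$ and $a_\infty$ is unbounded, then $a^\kappa(\log a)^\nu\,\PP\{a_\infty>a\}$ is bounded away from zero and infinity as $a\to\infty$. If, in addition, $\log A_t$ is not lattice, there is a $C\in(0,\infty)$ such that
\[
\lim_{a\to\infty}a^\kappa(\log a)^\nu\,\PP\{a_\infty>a,\ Z_\infty=z\}=Cv^*(z)\qquad\text{for all }z\in\sZ .
\]
\end{theorem}

Since $\nu=0$ if and only if $r(H)\ne1$, the tail is exactly Pareto both when the asymptotic propensity to consume is positive and in the interior of the region where it is zero. Theorem~3.3 of MST gives only $\liminf a^{\kappa_0+\epsilon}\PP\{a_\infty\ge a\}>0$, where $\kappa_0$ is computed from $A_t\1\{A_t>1\}$ in place of $A_t$ and therefore exceeds $\kappa$. Some moment condition on income is needed for an upper bound, because $a_t\ge Y_t$.

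\section{Application: Lognormal Returns}\label{s:app}

All of the constants above can be computed from finite matrices. For closed forms, let $\beta<1$ be constant, let $\log R_t$ be {\sc iid} $N(\bar m,\sigma^2)$, and let income be {\sc iid} lognormal. Then $\log r(K(\theta))=\log\beta+\theta\bar m+\theta^2\sigma^2/2$. With CRRA utility and $g:=\log(\beta\EE R_t)$,
\[
\mu=\begin{cases} g/\gamma-(2-\gamma)\sigma^2/2&\text{if }r(H)<1,\\ \bar m&\text{if }r(H)\ge1,\end{cases}
\qquad\text{and}\qquad \kappa=-2\mu/\sigma^2\quad\text{when }\mu<0.
\]

Take $\beta=0.96$ and $\sigma=0.2$. If $\bar m=0.03$, then $\beta\EE R_t\approx1.009$, so the theory in MST does not apply. Here $p\approx0.864$. Up to rounding, a solution exists if and only if $\gamma>0.136$, and wealth has a stationary distribution if and only if $0.26<\gamma<1.74$.

If $\bar m=0.01$, impatience holds. The stationarity condition in MST requires $\gamma<1.39$, while the true range is $\gamma<2.24$. With log utility the tail exponent is $\kappa\approx1.54$, whereas their bound has $\kappa_0\approx4.5$.

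Finally, consider the boundary $\beta\EE R_t^{1-\gamma}=1$ with $\gamma>1$, where $k=(\gamma-1)\sigma^2-\bar m$. If $\bar m<0$, the logarithmic exponent is $\nu=\kappa+2(\gamma-1)$. If $\bar m=0$, a stationary distribution exists if and only if $\gamma>3/2$. In this last case the linearized policy has no consumption at all and yields no stationary distribution for any $\gamma$.

\section{Conclusion}\label{s:con}

We replaced impatience in the income fluctuation problem by a necessary and sufficient integral test and showed that time iteration works whenever the problem is well posed. For CRRA utility we located the stationarity threshold and determined the tail of wealth exactly. The results on the threshold and the tail do not cover other utility functions, the riskless boundary case $\mu=\sigma^2=0$, or the tail when $\mu=0$.

\appendix

\section{Preliminaries}\label{s:pre}

The letter $C$ denotes finite constants that may change from line to line. We use three standard facts about finite matrices.

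\begin{enumerate}
\item[(F1)] If $X_t$ is the date $t$ version of $X$, then $(L[X]^nh)(z)=\EE_zX_1\cdots X_nh(Z_n)$. These expectations decay geometrically when $r(L[X])<1$. The map $\theta\mapsto\log r(L[XW^\theta])$ is convex \citep{Kingman}.
\item[(F2)] Let $L[X]$ be irreducible with spectral radius one, and let $h^*,h$ be positive left and right eigenvectors with $h^*\cdot h=1$. The density $Xh(\hat Z)/h(z)$ defines a \emph{tilted} one-period law, under which the state is an irreducible chain with stationary distribution $h^*(z)h(z)$. If $L[XW^\theta]$ is finite near $\theta=0$, the derivative of its spectral radius at $0$ is the stationary tilted mean of $\log W$.
\item[(F3)] For an irreducible stochastic matrix $\tilde P$, the Poisson equation $b-\tilde Pb=g$ has a solution whenever $g$ has stationary mean zero.
\end{enumerate}

Concavity gives $u^-(y)\le|u(1)|+u'(y)$. Hence, by (F1) and Assumptions~\ref{a:mom}--\ref{a:beta},
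\begin{equation}\label{eq:geo}
\EE_zB_t\big(1+Y_t+u^-(Y_t)\big)\to0\quad\text{geometrically in }t .
\end{equation}
Consuming all wealth at every date shows that $V>-\infty$.

\section{Proofs for Section~\ref{s:opt}}

The first lemma collects elementary properties of time iteration, most of which appear in MST. None of them requires impatience. Given $c\in\cC$, define
\begin{align*}
W_0(a,z)&:=u(1)+\int_1^au'(c(x,z))\dd x,\\
W_{n+1}(a,z)&:=\max_{0\le\xi\le a}\big\{u(\xi)+\EE_z\hat\beta W_n(\hat R(a-\xi)+\hat Y,\hat Z)\big\}.
\end{align*}

\begin{lemma}\label{l:T}
Let $c,d\in\cC$.
\begin{enumerate}
\item $Tc\in\cC$, both $Tc$ and $a-Tc$ increase in $a$, and $u'(Tc(a,z))\le u'(a)+\Psi_c(0,z)$. Also $\rho(T^nc,T^nd)\le\|K(1)^n\|_\infty\,\rho(c,d)$.
\item $T$ is order preserving. Every positive policy $e$ with $u'(e(a,z))\ge\Psi_e(a-e(a,z),z)$ on $\sS$ satisfies $e\le T^nc^0$ for all $n$.
\item $W_n$ is concave in $a$, $W_n'=u'\circ T^nc$, and the maximizer defining $W_{n+1}$ is $T^{n+1}c$. Moreover,
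\begin{equation}\label{eq:Wn}
W_n(a,z)=\sup_{\text{plans}}\EE_{a,z}\Big[\sum_{t<n}B_tu(c_t)+B_nW_0(a_n,Z_n)\Big].
\end{equation}
\item If $\sup_nW_n'(\bar a,z)<\infty$ for some $\bar a$ and all $z$, then $\sup_nW_n(\bar a,z)<\infty$ for all $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The integrand in $\Psi_c$ is at most $\hat\beta\hat R(u'(\hat Y)+C)$, so $\Psi_c(\cdot,z)$ is finite, continuous and decreasing. Thus $\xi=Tc(a,z)$ is well defined and satisfies $u'(\xi)\ge\Psi_c(a-\xi,z)$, with equality if $\xi<a$. If consumption or saving fell as $a$ rose, the other would rise, contradicting these relations. Hence both increase, and $Tc$ is $1$-Lipschitz in $a$. The upper bound is immediate, so $Tc\in\cC$. Let $\Delta(z):=\sup_a|u'\circ c-u'\circ d|(a,z)$. Wherever $Tc<Td$,
\[
u'(Tc)=\Psi_c(a-Tc,z)\le\Psi_c(a-Td,z)\le u'(Td)+(K(1)\Delta)(z).
\]
Symmetry and iteration give the bound on $\rho$.

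(2) Let $e\le c$ be a positive policy and let $\xi\in(0,a]$ satisfy $u'(\xi)\ge\Psi_e(a-\xi,z)$. If $Tc(a,z)<\xi$, then $u'(Tc)=\Psi_c(a-Tc,z)\le\Psi_e(a-\xi,z)\le u'(\xi)$, which is impossible. So $\xi\le Tc(a,z)$. Taking $\xi=Te(a,z)$ gives the first claim. Taking $\xi=e(a,z)$ gives the second by induction.

(3) Suppose that $W_n'=u'\circ T^nc$. Then $|W_n(x,z)-u(x)|\le C_n(1+x)$. The continuation value is therefore finite and concave in saving, with derivative $\Psi_{T^nc}$ by dominated convergence. The maximizer is thus $\xi=T^{n+1}c(a,z)>0$. The function $W_{n+1}$ is concave and satisfies $W_{n+1}(a+t,z)\ge W_{n+1}(a,z)+u(\xi+t)-u(\xi)$ for $|t|<\xi$. Hence its derivative is $u'(\xi)$. Backward induction gives \eqref{eq:Wn}.

(4) Put $w_n:=W_n(\bar a,\cdot)$. Concavity gives $W_n(x,z)\le w_n(z)+Cx$, so $w_{n+1}\le C+K(0)w_n$. Now use $r(K(0))<1$.
\end{proof}

When $G_{\beta R}\ge1$, the matrix $K(p)$ is irreducible with spectral radius one. Let $h$ be its positive right eigenvector. Then $M_t:=B_t\Pi_t^ph(Z_t)$ is a martingale. Put $q:=1/(1-p)\in(1,\infty]$ and $\tau(x):=\inf\{t\ge0:\Pi_t>x\}$.

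\begin{lemma}\label{l:pass}
If $G_{\beta R}>1$, there are $C<\infty$, $D>1$ and $\epsilon_0>0$ such that, for all $z$,
\begin{align}
N(x):=\EE_z\sum_tB_t\1\{\Pi_t>x\}&\le Cx^{-p}&&(x>0),\label{eq:up}\\
\EE_zB_{\tau(x)}\1\{\tau(x)<\infty,\ \Pi_{\tau(x)}\le Dx\}&\ge\epsilon_0x^{-p}&&(x\ge1).\label{eq:low}
\end{align}
\end{lemma}

\begin{proof}
Write $\tau=\tau(x)$ and read all variables at $\tau$ as zero when $\tau=\infty$. Since $\EE_zM_n\1\{\tau>n\}\le Cx^p\,\EE_zB_n\to0$, optional stopping gives $\EE_zM_\tau=h(z)$. By the strong Markov property and \eqref{eq:geo}, $N(x)\le C\EE_zB_\tau\le Cx^{-p}\EE_zM_\tau$. This proves \eqref{eq:up}. For $x\ge1$ we have $\tau\ge1$, so
\[
\EE_zB_\tau\Pi_\tau\le\sum_t\EE_zB_{t+1}\Pi_{t+1}\1\{\tau>t\}
\le C\,\EE_z\sum_tB_t\min\{\Pi_t,x\}=C\int_0^xN(y)\dd y\le Cx^{1-p}.
\]
Hence $\EE_zM_\tau\1\{\Pi_\tau>Dx\}\le C(Dx)^{p-1}x^{1-p}=CD^{p-1}$, which is below $\frac12\min h$ for large $D$. Then $\EE_zM_\tau\1\{\Pi_\tau\le Dx\}\ge\frac12\min h$, and \eqref{eq:low} follows.
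\end{proof}

The next inequality is the source of the integral in \eqref{eq:test}.

\begin{lemma}\label{l:hardy}
Let $G_{\beta R}\ge1$. Let $v$ be continuous, concave and increasing on $\RR_+$ with $v(0)=0$, and let $w_t\ge0$ be adapted with $\sum_tw_t\le1$. Then, with $C$ independent of $v$, $\{w_t\}$ and $a$,
\[
\EE_z\sum_tB_tv(a\Pi_tw_t)\le C\,\|v'\|_{L^q(0,\infty)}\,a^p .
\]
\end{lemma}

\begin{proof}
The process $\sum_{i\le t}w_iM_i+(1-\sum_{i\le t}w_i)M_t$ is a martingale, so $\EE_z\sum_tw_tB_t\Pi_t^p\le C$. If $p=1$, the claim follows from $v(c)\le\|v'\|_\infty c$. Let $p<1$ and $0<\|v'\|_q<\infty$. For all $y>0$,
\[
v(c)\le cy+\int_0^\infty v'(x)\1\{v'(x)>y\}\dd x .
\]
Where $\Pi_t>0$, apply this with $c=a\Pi_tw_t$ and $y=\lambda\Pi_t^{p-1}$. Since $v'(x)>y$ means $\Pi_t>(\lambda/v'(x))^q$, and $1+pq=q$, the bound \eqref{eq:up} gives
\[
\EE_z\sum_tB_tv(a\Pi_tw_t)\le C\lambda a+C\lambda^{-pq}\|v'\|_q^q .
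\]
Take $\lambda=\|v'\|_q\,a^{p-1}$.
\end{proof}

\begin{lemma}\label{l:growth}
Let \eqref{eq:test} hold and fix the initial state.
\begin{enumerate}
\item $\sup_{\text{plans}}\EE\sum_tB_tu^+(c_t)$ is finite. If $G_{\beta R}\ge1$, it is $o(a^p)$ as $a\to\infty$.
\item If $c\in\cC_*$, then $\sup_{\text{plans}}\EE B_n|W_0(a_n,Z_n)|\to0$ as $n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Y_0:=a$, $\Pi_{j,t}:=R_{j+1}\cdots R_t$ and $\vartheta_t:=c_t/a_t$. Iterating the budget constraint gives
\begin{equation}\label{eq:acc}
a_t\le\sum_{j\le t}Y_j\Pi_{j,t}
\quad\text{and}\quad
c_t=\sum_{j\le t}Y_j\Pi_{j,t}w_{j,t},\quad\text{where }w_{j,t}:=\vartheta_t\prod_{i=j}^{t-1}(1-\vartheta_i).
\end{equation}
Note that $\sum_{t\ge j}w_{j,t}\le1$. Since $W_0^-(a_n,Z_n)\le u^-(Y_n)+C$, the negative part in (2) is handled by \eqref{eq:geo}.

If $G_{\beta R}<1$, then \eqref{eq:acc} gives $\EE B_ta_t\le C\delta^t(a+t)$ for some $\delta<1$. Both claims follow, because $u^+$ and $W_0^+$ grow at most linearly.

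Let $G_{\beta R}\ge1$ and set $v_\epsilon(x):=\int_0^x\min\{u'(y),\epsilon\}\dd y$. Here $u'(\infty)=0$, so $u^+\le v_\epsilon+C_\epsilon$. By \eqref{eq:test}, $\|v_\epsilon'\|_q\to0$ as $\epsilon\to0$. Use subadditivity of $v_\epsilon$ in \eqref{eq:acc}, and apply Lemma~\ref{l:hardy} conditionally at each date $j$. This yields
\[
\EE\sum_tB_tu^+(c_t)\le C\|v'_\epsilon\|_q\sum_{j\ge0}\EE B_jY_j^p+C_\epsilon\le C\|v_\epsilon'\|_q(1+a^p)+C_\epsilon ,
\]
which proves (1). Likewise, subadditivity of $x^p$ and the martingale property give $\EE B_na_n^p\le C(1+a^p)$. For $c\in\cC_*$ we have $W_0^+(x,z)\le\epsilon x^p+C_\epsilon$ for every $\epsilon>0$. Since $\EE B_n\to0$, claim (2) follows.
\end{proof}

\begin{lemma}\label{l:div}
If \eqref{eq:test} fails, then from every state there are plans of arbitrarily large value with $c_t\ge Y_t$ for all $t\ge1$.
\end{lemma}

\begin{proof}
Let $v(x):=\int_0^x\min\{u'(y),1\}\dd y$, so that $\int_0^\infty(v')^q=\infty$. Fix $\Lambda\ge1$ and take $D$ from Lemma~\ref{l:pass}. Let $x_j\in[0,\infty]$ be the length of the interval on which $v'>\Lambda D^{-j/q}$. Then
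\[
\sum_{j\ge0}D^{-j}x_j=\int_0^\infty\sum_{j\ge0}D^{-j}\1\{D^{-j}<(v'/\Lambda)^q\}\ge\frac1D\int_0^\infty(v'/\Lambda)^q=\infty .
\]
Hence there are finite $y_j\in[0,x_j]$, all but finitely many zero, with $\sum_jD^{-j}y_j=a/2$. They satisfy $v(y_j)\ge\Lambda D^{-j(1-p)}y_j$.

Consume $a/2$ at date $0$ and place $D^{-j}y_j$ in account $j$. Afterwards consume current income. In addition, consume account $j$ at date $\tau(D^j)$ if $\Pi_{\tau(D^j)}\le D^{j+1}$. These dates are distinct for distinct $j$, and account $j$ then pays at least $y_j$. We have $u(Y+y)\ge u^+(y)-u^-(Y)\ge v(y)-u^-(Y)-C$. By \eqref{eq:geo} and \eqref{eq:low}, the value of the plan is at least
\[
u(a/2)-C+\epsilon_0\sum_jD^{-jp}v(y_j)\ \ge\ u(a/2)-C+\epsilon_0\Lambda a/2 .
\]
The constant $C$ does not depend on $\Lambda$, which is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $c^n:=T^nc^0$. By Lemma~\ref{l:T}, this sequence decreases to a limit $c^*$ that dominates every solution of \eqref{eq:euler}.

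\textbf{Step 1: values converge.} Let \eqref{eq:test} hold and $c\in\cC_*$. By Lemma~\ref{l:growth}, $V$ is finite and the terminal term in \eqref{eq:Wn} vanishes uniformly over plans. Inserting any fixed plan in \eqref{eq:Wn} gives $\liminf W_n\ge V$. Conversely, any plan can be modified to consume all wealth from date $n$ on, so
\[
V\ge\EE\sum_{t<n}B_tu(c_t)-\sum_{t\ge n}\EE B_tu^-(Y_t).
\]
Hence $\limsup W_n\le V$, and $W_n\to V$ pointwise.

\textbf{Step 2: policies converge.} Derivatives of convergent concave functions are bounded at each interior point. Taking $c=c^0$, we obtain $c^*>0$. As $c^*$ is a limit of $1$-Lipschitz functions, $u'\circ c^*$ is continuous, and $V'=u'\circ c^*$. For general $c\in\cC_*$, convergence of the concave functions $W_n$ to the differentiable function $V$ gives $u'\circ T^nc\to u'\circ c^*$ pointwise. By monotonicity in $a$, the convergence is locally uniform.

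\textbf{Step 3: $c^*$ is a fixed point in $\cC_*$.} Let $X_n:=\max_z\Psi_{T^nc}(0,z)$. Choose $y>0$ with $\EE_z\hat\beta\hat R\1\{\hat Y\le y\}\le1/2$ for all $z$. Splitting the expectation at $\hat Y=y$ and using Lemma~\ref{l:T}(1),
\[
X_{n+1}\le C+X_n/2+C\max_zu'(T^{n+1}c(y,z)).
\]
So $\{X_n\}$ is bounded. Therefore $c^*\in\cC$, and dominated convergence gives $Tc^*=c^*$. If $G_{\beta R}\ge1$, then $V'(a,z)\le[V(a,z)-V(1,z)]/(a-1)=o(a^{p-1})$ by Lemma~\ref{l:growth}(1). Thus $c^*\in\cC_*$.

\textbf{Step 4: convergence in $\rho$.} If $G_{\beta R}<1$, use Lemma~\ref{l:T}(1). Otherwise, boundedness of $\{X_n\}$ gives an $\underline a>0$ below which $T^nc(a,z)=c^*(a,z)=a$ for all $n\ge1$. On $[\underline a,\infty)$, the nonnegative decreasing functions $u'\circ T^nc$ converge locally uniformly to a limit that vanishes at infinity. They therefore converge uniformly. This proves claim (3), and claim (1) follows.

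\textbf{Step 5: optimality.} Take $c=c^*$. The supremum in \eqref{eq:Wn} is then attained by following $c^*$. Letting $n\to\infty$ shows that $c^*$ attains $V$. If another optimal plan had different consumption at date $0$, the average of the two plans would be feasible and strictly better. This proves claim (2), and shows that (a) implies (b), (c) and (d).

\textbf{Step 6: failure of the test.} Now let \eqref{eq:test} fail and take $c=c^0$. Lemma~\ref{l:div} and \eqref{eq:Wn} give $V\equiv\infty$ and $W_n\to\infty$ everywhere. Suppose that $c^*(a,z)>0$ at some state. If $K(1)(z,\hat z)>0$, then
\[
u'(c^{n+1}(a,z))\ge\Psi_{c^n}(a,z)\ge u'(c^n(a',\hat z))\;\EE_z\hat\beta\hat R\1\{\hat Z=\hat z,\ \hat Ra+\hat Y\le a'\},
\]
and the last factor is positive for large $a'$. So $c^*(a',\hat z)>0$. By irreducibility, there is an $\bar a$ with $c^*(\bar a,z')>0$ for all $z'$. Lemma~\ref{l:T}(4) then contradicts $W_n\to\infty$. Hence $c^*=0$. It follows that (d) fails and that $T^nc\le c^n\to0$ for all $c\in\cC$.
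\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sharp}]
The hypothesis gives $W_0(x,z)\ge\epsilon x^p-u^-(x)-C$ for some $\epsilon>0$. In \eqref{eq:Wn} with $a>1$, consume $1$ at date $0$ and current income afterwards. Then $a_n=(a-1)\Pi_n+Y_n$, and $\EE_zB_n\Pi_n^p\ge\min h/\max h$. So $W_n(a,z)\ge\epsilon'(a-1)^p-C$ with $\epsilon'>0$, uniformly in $n$.

Suppose that $T^nc\to c^*$ pointwise. Then $W_n(1,z)$ is bounded above by Lemma~\ref{l:T}(4), and $W_n(a,z)-W_n(1,z)\to V(a,z)-V(1,z)$ by bounded convergence. Hence $V(a,z)\ge\epsilon'(a-1)^p-C$, contrary to Lemma~\ref{l:growth}(1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:rich}]
The concavity argument follows MST. If $c\in\cC$ is concave in $a$, then $g(s):=\Psi_c(s,z)^{-1/\gamma}$ is increasing and concave, by Minkowski's inequality for negative exponents. Saving under $Tc$ is zero for $a\le g(0)$ and is the inverse of $s\mapsto s+g(s)$ beyond that point, so it is convex. Hence every $c^n$ is concave, and so is $c^*$. Optimal saving $s(\cdot,z)$ is convex and not identically zero. Thus $s(a,z)\ge\epsilon a$ for some $\epsilon>0$ and all large $a$.

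Let $\ell:=a/c^*$, which increases in $a$, and let $\omega:=\hat Rs/\hat a=1-\hat Y/\hat a$. Multiplying the Euler equation by $s^\gamma$ gives
\begin{equation}\label{eq:ell}
(\ell(a,z)-1)^\gamma=\EE_z\,\hat\beta\hat R^{1-\gamma}\big(\omega\,\ell(\hat a,\hat Z)\big)^\gamma ,
\end{equation}
which also holds when $s=0$. By monotone convergence, $\ell_\infty:=\lim_{a\to\infty}\ell$ is a fixed point of $F\ell:=1+(H\ell^\gamma)^{1/\gamma}$ in $[1,\infty]^\sZ$.

A finite fixed point satisfies $H\ell^\gamma<\ell^\gamma$, which forces $r(H)<1$. So if $r(H)\ge1$, irreducibility gives $\ell_\infty\equiv\infty$. If $r(H)<1$ and $h$ is the Perron vector of $H$, then the monotone map $F$ sends $[1,th^{1/\gamma}]$ into itself for large $t$. It thus has a finite fixed point $1/\alpha$, which is unique because $F(t\ell)<tF\ell$ for $t>1$. The policy $\alpha(z)a$ satisfies the inequality in Lemma~\ref{l:T}(2), so $c^*\ge\alpha a$ and $\ell_\infty=1/\alpha$. In every case $c^*/a\downarrow\alpha$. It remains to find the rate.

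\textbf{Case 1: $r(H)<1$.} Let $D:=1-(\alpha\ell)^\gamma\in[0,1)$. Let $\check\EE_z$ have density proportional to $\hat\beta\hat R^{1-\gamma}\alpha(\hat Z)^{-\gamma}$. By \eqref{eq:alpha} and \eqref{eq:ell},
\[
1-\Big(\frac{\ell-1}{1/\alpha-1}\Big)^\gamma=\check\EE_z\big[1-\omega^\gamma(1-\hat D)\big]\le\check\EE_z\hat D+\check\EE_z(1-\omega^\gamma).
\]
The ratio of $D$ to the left side tends to $1-\alpha(z)<1$ as $a\to\infty$. For small $\eta>0$ we have $1-\omega^\gamma\le C(\hat Y/(a\hat R))^\eta$ when $a$ is large. Hence there is a $\vartheta<1$ such that $D\le\vartheta\check\EE_z\hat D+Ca^{-\eta}$ for all $a\ge\bar a$. Enlarge $\bar a$ so that $\hat a\ge\epsilon\hat Ra$ there. Choose $\eta$ so small that
\[
\vartheta':=\vartheta\max_z\check\EE_z\max\{1,(\epsilon\hat R)^{-\eta}\}<1 .
\]
The finite number $S_n:=\sup_\sS D/(a^{-\eta}+1/n)$ then satisfies $S_n\le\max\{\bar a^\eta,\vartheta'S_n+C\}$. It is therefore bounded in $n$, and $D=O(a^{-\eta})$.

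\textbf{Case 2: $r(H)>1$.} For large $n$, the matrix $L[\hat\beta\hat R^{1-\gamma}\1\{\hat R\ge1/n,\hat Y\le n\}]$ is irreducible with spectral radius above one. Fix such an $n$, let $h$ be the Perron vector, and put $\underline\ell(a):=\min_z\ell(a,z)^\gamma/h(z)$. For large $a$, on the event in the indicator, $\hat a\ge a/(2n)$ and $\omega\ge1-2n^2/a$. So \eqref{eq:ell} gives $\underline\ell(a)\ge r'\underline\ell(a/(2n))$ with $r'>1$. Thus $\ell$ grows at least like a positive power of $a$.

\textbf{Case 3: $r(H)=1$.} Here $\gamma>1$, by Example~\ref{eg:log} and $G_\beta<1$. Let $\check\EE$ be the tilted law (F2) for $X=\hat\beta\hat R^{1-\gamma}$, and let $\check m$ be the stationary tilted mean of $\log\hat R$. This is the derivative in \eqref{eq:k}. It is negative by convexity, since $r(K(0))<1$. Put $g:=h^{-1/\gamma}$ and $y:=g\ell$, and define the monotone sublinear operator
\[
\cN f(a,z):=\big(\check\EE_z|\omega f(\hat a,\hat Z)|^\gamma\big)^{1/\gamma}.
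\]
Then \eqref{eq:ell} reads $y=g+\cN y$.

The ratio $\vartheta:=g(z)/k(z)$ does not depend on $z$, and $g+\vartheta\check\EE_z\log\hat R$ has stationary tilted mean zero. By (F3) there is a $b\ge1$ such that $\Delta:=\vartheta\log\hat R+b(\hat Z)-b(z)$ satisfies $\check\EE_z\Delta=-g(z)$. Let $\phi(a,z):=\vartheta\log^+a+b(z)$. For large $a$ we have $\omega\hat\phi=\phi+\Delta+\Delta'$, where
\[
\Delta':=\vartheta\log(1-1/\ell)-\vartheta\log\omega+\vartheta\log^-\hat a-(1-\omega)\hat\phi .
\]
Each of $1-\omega$, $-\log\omega$ and $\log^-\hat a$ is at most $C_\eta((1+\hat Y)/(a\hat R))^\eta$ for every $\eta\in(0,1]$. By Assumption~\ref{a:crra} and H\"older's inequality, $\Delta$ has all tilted moments, and each tilted $L^j$ norm of $\Delta'$ is $O(1/y+1/\phi)$. Using $|(1+t)^\gamma-1-\gamma t|\le C(t^2+|t|^{\max\{2,\gamma\}})$ for $t\ge-1$, we obtain
\begin{equation}\label{eq:res}
|\phi-g-\cN\phi|\le C(1/y+1/\phi)\qquad\text{for large }a .
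\end{equation}
Hence $e:=|y-\phi|$ satisfies $e\le\cN e+C(1/y+1/\phi)$ for large $a$.

For $f\in\{y,\phi\}$ and large $a$, Jensen's inequality and $\omega\le1$ give
\[
\cN\sqrt f\le\sqrt{\cN f}\le\sqrt{f-g/2}\le\sqrt f-g/(4\sqrt f).
\]
Since $y,\phi\to\infty$, the function $\bar e:=\sqrt y+\sqrt\phi$ satisfies $\cN\bar e+C(1/y+1/\phi)\le\bar e$ for $a\ge\bar a$, say. Choose $\Lambda\ge1$ with $e\le\Lambda\bar e$ for $a\le\bar a$. Then $d:=(e-\Lambda\bar e)^+$ satisfies $d\le\cN d$ on all of $\sS$.

We claim that $d=0$. Because $\gamma>1$, the concave function $V$ is bounded above, so $u'\circ c^*=V'=O(1/a)$. Thus $y^\gamma=O(a^{\gamma-1})$, and $d^\gamma\le Ca^{\gamma-1}$ on $\sS$. Also $\omega^\gamma\hat a^{\gamma-1}\le(\hat Ra)^{\gamma-1}$. Iterating $d\le\cN d$ gives
\[
d(a,z)^\gamma\le Ca^{\gamma-1}\check\EE_z\Pi_n^{\gamma-1}\le Ca^{\gamma-1}\EE_zB_n\to0 .
\]
So $|\sqrt y-\sqrt\phi|\le\Lambda$, and $y=\vartheta\log a+O(\sqrt{\log a})$. As $c^*/a=g/y$, this is \eqref{eq:rich}.
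\end{proof}

\begin{proof}[Proof of Remark~\ref{r:inada}]
Since $\beta\EE R_t=1$, every plan satisfies $\EE\sum_tB_tc_t\le\bar V:=a+\sum_{t\ge1}\EE B_tY_t$. Equality holds for plans that consume all wealth from some date on. By Step~1 above, such plans approach the value $V_v$ of the problem with utility $v$. Hence $V=V_v+\bar V/2$. A plan attaining $V$ must be optimal for $v$ and satisfy $\EE\sum_tB_tc_t=\bar V$. But the $v$-optimal plan has $c_t\le Ca_t^{1-\eta}$ for some $\eta\in(0,1)$, by Proposition~\ref{p:rich}. Since $r(K(1-\eta))<1$, \eqref{eq:acc} gives $\EE\sum_tB_tc_t=O(a^{1-\eta})$. This is less than $\bar V$ for large $a$.
\end{proof}

\section{Proofs for Section~\ref{s:dyn}}

Under Assumption~\ref{a:crra} we work with $x:=\log a$ and $\xi:=\log A_1$. Let $x_0$ be a large constant, enlarged as needed, and let $\Gamma:=C+|\log\hat R|+\log^+\hat Y\ge1$. This variable has a finite exponential moment. We have $\hat x-x=\log\hat R+\log(s/a)+\log(1+\hat Y/(\hat Rs))$, and $k\neq0$ only when $\alpha=0$. So Proposition~\ref{p:rich} gives, for $x\ge x_0$,
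\begin{equation}\label{eq:inc}
|\hat x-x|\le\Gamma,\qquad\text{and}\qquad
\hat x-x=\xi-\frac{k(z)}x+O(x^{-3/2})\ \text{ uniformly on }\{\Gamma\le x^{1/8}\}.
\end{equation}
In the expansions below, the event $\{\Gamma>x^{1/8}\}$ contributes less than any power of $1/x$.

\begin{proof}[Proof of Theorem~\ref{t:stat}]
Set $s(0,z):=0$.

\textbf{Part (1).} We use backward iteration \citep[see][]{DF}. Extend $\{(Z_t,\epsilon_t)\}$ to a two-sided stationary ergodic sequence, and let $F_t(a):=R_ts(a,Z_{t-1})+Y_t$. Saving is increasing and convex with asymptotic slope $1-\alpha$, so $F_t$ is increasing and $A_t$-Lipschitz. The iterates $F_t\circ\cdots\circ F_{t-n}(0)$ increase to a limit
\begin{equation}\label{eq:perp}
a_t^\circ\le\sum_{j\ge0}A_t\cdots A_{t-j+1}Y_{t-j},
\end{equation}
which is finite because $\mu<0$ and $\EE\log^+Y_t<\infty$. The process $(a_t^\circ,Z_t)$ is a stationary ergodic $Q$-chain, and it is mixing if $P$ is aperiodic. Any other path driven by the same shocks satisfies $|a_t-a_t^\circ|\le A_1\cdots A_t|a_0-a_0^\circ|\to0$ almost surely. This yields uniqueness. Conditioning on $\{Z_0=z\}$ gives both convergence claims for bounded Lipschitz functions, and hence for bounded continuous ones.

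\textbf{Lyapunov functions.} By (F3), choose $w$ such that $\Delta:=\xi+w(\hat Z)-w(z)$ satisfies $\EE_z\Delta=\mu$ for all $z$. Put $y:=\max\{x+w(z),1\}$. By \eqref{eq:inc},
\[
\EE_{a,z}(\hat y-y)=\mu-k(z)/x+O(x^{-3/2}),\qquad \EE_{a,z}(\hat y-y)^2=\sigma^2(z)+O(1/x),
\]
where $\sigma^2(z):=\EE_z\Delta^2$. Suppose that $\mu=0$. Then the $\Delta$'s are martingale differences, so $\sigma^2=\sum_z\pi(z)\sigma^2(z)$. For $r\in\{7/4,2\}$, let $f_r:=y^r+b_r(z)y^{r-2}$. Taylor's formula gives
\[
Qf_r-f_r=x^{r-2}\Big[\frac r2\big((r-1)\sigma^2(z)-2k(z)\big)+(Pb_r-b_r)(z)+O(x^{-1/2})\Big].
\]
By (F3) we can choose $b_r$ so that
\begin{equation}\label{eq:lam}
Qf_r-f_r=\frac r2\,x^{r-2}\big[(r-1)\sigma^2-2\bar k+O(x^{-1/2})\big].
\end{equation}

\textbf{Part (2).} The kernel $Q$ is Feller on $[0,\infty)\times\sZ$. The function $f_2$ is bounded below. By \eqref{eq:lam}, $Qf_2-f_2$ is at most a negative constant outside a compact set, and it is bounded on that set. A Feller chain with this property has an invariant probability \citep[Theorem~12.3.4]{MT}. It is carried by $\sS$ because $Y_t>0$.

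\textbf{Part (3).} Take $f:=y$ if $\mu>0$, and $f:=f_2-f_{7/4}$ if $\mu=0$. In the second case, \eqref{eq:lam} gives
\[
Qf-f=(\sigma^2-2\bar k)+\tfrac78x^{-1/4}\big(2\bar k-\tfrac34\sigma^2\big)+O(x^{-1/2}).
\]
In both cases $Qf>f$ for $x\ge x_0$, and $f\to\infty$ as $x\to\infty$. Let $\bar f:=(f-\sup_{x\le x_0}f)^+$. Then $Q\bar f\ge\bar f$ everywhere, with strict inequality where $\bar f>0$. Also $\EE_{a,z}(\bar f(\hat a,\hat Z)-\bar f(a,z))^2\le C(1+\bar f(a,z))$.

The bounded function $\Upsilon_n(t):=nt/(n+t)$ satisfies, for $t,t'\ge0$,
\[
\Upsilon_n(t')-\Upsilon_n(t)\ge\frac{n^2(t'-t)}{(n+t)^2}-\frac{(t'-t)^2}{n+t}.
\]
If $\psi$ is stationary, then $Q(\Upsilon_n\circ\bar f)-\Upsilon_n\circ\bar f$ has $\psi$-integral zero. Therefore
\[
\int\frac{n^2}{(n+\bar f)^2}(Q\bar f-\bar f)\dd\psi\le C\int\frac{1+\bar f}{n+\bar f}\dd\psi\to0\qquad(n\to\infty).
\]
By monotone convergence, $Q\bar f=\bar f$ almost everywhere. So $\bar f=0$ almost everywhere, and $\psi$ has bounded support.
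\end{proof}

\begin{proof}[Proof of Remark~\ref{r:supp}]
Unbounded income gives unbounded wealth because $a_t\ge Y_t$. If stationary wealth is bounded by $b$, iterating the Euler inequality gives $u'(c_0)\ge u'(b)\EE_zB_n\Pi_n$ for almost every initial state. This is impossible when $G_{\beta R}>1$. In the constant income example, induction gives $c^n(y,z)=y$ for all $n$ and $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:erg}]
Write $s_t:=s(a_t,Z_t)$. As MST observe, from every state the event $\{s_n=0\text{ for some }n\}$ has positive probability. Otherwise the Euler equation would give $u'(c_0)=\EE B_n\Pi_nu'(c_n)\le\EE B_n\Pi_n(u'(Y_n)+C)\to0$.

Fix $z_0$. For each integer $d\ge1$ there are thus $N$ and $z^*$ with $\PP_{d,z_0}\{s_N=0,Z_N=z^*\}>0$. Saving increases in wealth, so this probability is no smaller from $(a,z_0)$ with $a\le d$. Since $\sZ$ is finite, one $z^*$ serves for infinitely many $d$, and hence for all $d$. The set $\mathsf A:=\{(a,z^*):s(a,z^*)=0\}$ is an atom, since $Q$ is the same at all of its points.

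By aperiodicity, there is an $n$ with $P^j(z,z_0)>0$ for all $z$ and $j\in\{n,n+1\}$. Given $d$, the first bound in \eqref{eq:acc} provides a $d'$ such that $\PP_{a,z}\{Z_j=z_0,a_j\le d'\}$ is bounded away from zero for these $j$ and all $(a,z)\in(0,d]\times\sZ$. So $\mathsf A$ is reached from $(0,d]\times\sZ$ at each of two consecutive dates with probability bounded away from zero. The chain is therefore irreducible and aperiodic, and every set $(0,d]\times\sZ$ is small.

Let $M:=L[(\bar s(Z_0)\hat R)^\theta]$, pick $\lambda\in(r(M),1)$, and put $v:=\sum_n\lambda^{-n}M^n\1$. Then $v\ge1$ and $Mv\le\lambda v$. By subadditivity of $a^\theta$, the function $\mathcal V:=1+a^\theta v(z)$ satisfies $Q\mathcal V\le\lambda\mathcal V+C$. An irreducible aperiodic chain with such a drift function, whose sublevel sets are small, is positive Harris and $\mathcal V$-uniformly ergodic, and it obeys the stated limit theorems \citep[Theorems~15.0.1, 16.0.1 and 17.0.1]{MT}.
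\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tail}]
The function $\lambda$ is log-convex, with $\lambda(0)=1$ and $\lambda'(0)=\mu<0$. So $\kappa\in(0,\bar\theta)$ is well defined, and $m:=\lambda'(\kappa)>0$. Let $\tilde\EE$ be the tilted law (F2) for $X=A_1^\kappa$. Its stationary state distribution is $\tilde\pi=v^*v$, and the stationary tilted mean of $\xi$ is $m$. We regard $\psi_\infty$ as a measure in the coordinates $(x,z)$.

\textbf{Step 1: moments.} By \eqref{eq:perp} and (F1), $\EE a_\infty^\theta<\infty$ for $0<\theta<\kappa$. We claim that $\EE a_\infty^\theta=\infty$ for $\kappa<\theta<\bar\theta$. Choose $n$ with $\EE_z(A_1\cdots A_n)^\theta>3$ for all $z$. As $a_0\to\infty$, we have $a_n/a_0\to A_1\cdots A_n$ almost surely. By Fatou's lemma, $\EE_{a,z}a_n^\theta\1\{a_n>a\}\ge2a^\theta$ for large $a$. For large $b$, stationarity then gives
\[
\EE a_\infty^\theta\1\{a_\infty>b\}\ge2\,\EE a_\infty^\theta\1\{a_\infty>b\}.
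\]
This expectation is positive because $a_\infty$ is unbounded, so it is infinite.

\textbf{Step 2: an almost harmonic function.} By the definition of $\nu$ and (F3), there is a $b$ such that $\tilde\EE_z[\nu\xi-\kappa k(z)+b(\hat Z)-b(z)]=0$ for all $z$. With $\langle x\rangle:=\max\{x,1\}$, let
\[
f(x,z):=v(z)\,e^{\kappa x}\langle x\rangle^\nu\exp(b(z)/\langle x\rangle).
\]
For $x\ge x_0$ we have $\hat f/f\le\Lambda:=C(\hat R+\hat Y)^\kappa\Gamma^\nu$. Since $\kappa<\bar\theta$, H\"older's inequality gives $\EE\Lambda e^{\eta_0\Gamma}<\infty$ for some $\eta_0>0$. On $\{\Gamma\le x^{1/8}\}$, \eqref{eq:inc} yields
\[
\frac{\hat f}f=\frac{v(\hat Z)A_1^\kappa}{v(z)}\Big[1+\frac{\nu\xi-\kappa k(z)+b(\hat Z)-b(z)}x+O(x^{-3/2})\Big].
\]
Taking expectations,
\begin{equation}\label{eq:harm}
|Qf-f|\le Cx^{-3/2}f\quad(x\ge x_0),\qquad |Qf-f|\le C\quad(x<x_0).
\end{equation}
Define the measure $\Phi:=f\cdot\psi_\infty$. The remaining steps show that $\Phi$ is asymptotically flat.

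\textbf{Step 3: the flux across a level.} By (F3), choose $w$ with $\tilde\EE_z[\xi+w(\hat Z)-w(z)]=m$ for all $z$. For $0<\eta<\min\{\kappa,\bar\theta-\kappa,\eta_0/2\}$, let $\chi(t):=1/(1+e^{\eta t})$ and $\chi_N(x,z):=\chi(x+w(z)-N)$. Set
\[
j_N(x,z):=\EE_{x,z}\frac{\hat f}{f}(\chi_N-\hat\chi_N),\qquad
J(N):=\int j_N\dd\Phi,\qquad S(N):=\int e^{-\eta|x-N|}\dd\Phi .
\]
The integrals are finite by Step~1.

Put $t:=x+w(z)-N$ and $\Delta:=\hat x-x+w(\hat Z)-w(z)$. Since $|\chi''|\le\eta|\chi'|$, the mean value theorem gives $\chi_N-\hat\chi_N=|\chi'(t)|\,\Delta\,e^{\vartheta\eta|\Delta|}$ with $|\vartheta|\le1$. By dominated convergence, $\EE_{x,z}(\hat f/f)\Delta\to m$ as $x\to\infty$. Moreover, $\EE_{x,z}\Lambda|\Delta|(e^{\eta|\Delta|}-1)\to0$ as $\eta\to0$, uniformly in $x\ge x_0$. Fixing $\eta$ small and then enlarging $x_0$, we obtain
\[
\tfrac12m|\chi'(t)|\le j_N(x,z)\le2m|\chi'(t)|\qquad\text{for all }N\text{ and }x\ge x_0 .
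\]
For $x<x_0$, the bound $1-\chi(t)\le e^{\eta t}$ gives $f|j_N|\le Ce^{-\eta N}$. As $|\chi'(t)|$ is comparable to $e^{-\eta|t|}$, it follows that for $N\ge x_0$,
\begin{equation}\label{eq:JS}
C^{-1}S(N)-Ce^{-\eta N}\le J(N)\le CS(N)+Ce^{-\eta N}.
\end{equation}

\textbf{Step 4: the flux has a positive limit.} We have $Q(f\chi_N)=\chi_NQf-fj_N$, and $f\chi_N$ is $\psi_\infty$-integrable by Step~1. Stationarity therefore gives
\[
J(N)=\int\chi_N\,(Qf-f)\dd\psi_\infty .
\]
Differentiate in $N$, use \eqref{eq:harm}, and split the integral at $x=N/2$. The upper part is at most $CN^{-3/2}S(N)$. The lower part is at most $Ce^{-\eta N/4}\int e^{-\eta x^+/2}(1+f)\dd\psi_\infty$, and this integral is finite by Step~1. With \eqref{eq:JS}, for large $N$,
\[
|J'(N)|\le CN^{-3/2}|J(N)|+Ce^{-\eta N/4}.
\]
By Gronwall's inequality $J$ is bounded. Hence $J'$ is integrable and $J$ has a limit $J_\infty$, which is nonnegative by \eqref{eq:JS}.

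Suppose that $J_\infty=0$. Then $\bar J(N):=\sup_{N'\ge N}|J(N')|$ satisfies $\bar J(N)\le CN^{-1/2}\bar J(N)+Ce^{-\eta N/4}$. So $J(N)$ and $S(N)$ are $O(e^{-\eta N/4})$. This makes $\EE a_\infty^\theta$ finite for some $\theta>\kappa$, contradicting Step~1. Thus $J_\infty>0$.

By \eqref{eq:JS}, $S(N)$ is bounded away from zero and infinity for large $N$. Therefore the $\Phi$-mass of unit intervals in $x$ is uniformly bounded. For a large fixed $d$, the mass of $(N,N+d]\times\sZ$ is also bounded away from zero as $N\to\infty$. Since $\PP\{a_\infty>e^N\}=\int_{x>N}f^{-1}\dd\Phi$, the first claim of the theorem follows.

\textbf{Step 5: the nonlattice case.} Let $\Phi_N$ be the image of $\Phi$ under $x\mapsto t=x-N$. By the bound on unit intervals, these measures are vaguely relatively compact. Let $\Phi_\infty$ be a limit point as $N\to\infty$. For continuous $\varphi$ with compact support, stationarity gives
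\[
\int\varphi(x-N,z)\dd\Phi=\int\EE_{x,z}\Big[\frac{\hat f}f\,\varphi(\hat x-N,\hat Z)\Big]\dd\Phi .
\]
As a function of $t$, the integrand on the right converges locally uniformly to $\tilde\EE_z\varphi(t+\xi,\hat Z)$. It is at most $Ce^{-\eta|t|}$ where $x\ge x_0$, and the region $x<x_0$ contributes $O(e^{-\eta N})$. Hence $\Phi_\infty$ is invariant for the tilted Markov random walk $(t,z)\mapsto(t+\xi,\hat Z)$.

We identify $\Phi_\infty$ by the Fourier proof of the Choquet--Deny theorem. It is a row vector of tempered measures, and its transform satisfies $\widehat\Phi_\infty(\zeta)(I-\tilde M(\zeta))=0$, where $\tilde M(\zeta)(z,\hat z):=\tilde\EE_ze^{i\zeta\xi}\1\{\hat Z=\hat z\}$ is smooth with bounded derivatives. Suppose that $\tilde M(\zeta)e=e$ with $e\neq0$ and $\zeta\ne0$. Starting from a state where $|e|$ is largest and using irreducibility, we find that $|e|$ is constant and $e^{i\zeta\xi}e(\hat Z)=e(Z_0)$ almost surely. This is the lattice case, which is excluded.

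So $\widehat\Phi_\infty$ is supported at the origin, and each component of $\Phi_\infty$ has a polynomial density. The bound on unit intervals makes the densities constant, and invariance gives $\Phi_\infty=c\,\mathrm dt\otimes\tilde\pi$ for some $c\ge0$. The same passage to the limit applies to $J(N)$. Since $\int[\chi(t)-\chi(t+\Delta)]\dd t=\Delta$, it yields $J_\infty=cm$. The limit point is therefore unique. Finally,
\[
e^{\kappa N}N^\nu\,\PP\{a_\infty>e^N,Z_\infty=z\}=\int_{t>0}\frac{e^{\kappa N}N^\nu}{f(N+t,z)}\,\Phi_N(\mathrm dt,z)
\ \longrightarrow\ \frac{c\,\tilde\pi(z)}{\kappa v(z)}=\frac{J_\infty}{\kappa m}\,v^*(z),
\]
because the integrand is at most $Ce^{-\kappa t}$ and converges locally uniformly to $e^{-\kappa t}/v(z)$.
\end{proof}

\end{document}
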